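# A short proof of the $L^p$-boundedness of the wave operators for $\Delta^2-\Delta+V$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan and Yao proved that the wave operators of $\Delta^2-\Delta+V$ on $\mathbb R^n$, $n\ge5$, are bounded on $L^p$ for $1\le p\le\infty$ when zero is a regular threshold. We deduce their theorem from one formula for the free resolvent, one Hausdorff–Young estimate and Wiener's lemma. The proof uses no Born series, resolvent kernel expansions or high-energy resolvent estimates. It also lowers the required decay exponent of $V$ from $n+5$ to $\frac n2+1$, and it covers $n=3,4$.

## 1. Introduction

Let $H_0=\Delta^2-\Delta$ and $H=H_0+V$ on $L^2(\mathbb R^n)$, with $V$ real. The wave operators are
$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}.$$
Write $V=Uv^2$ with $v=|V|^{1/2}$ and $U=\pm1$, and put $R_0(0)=(-\Delta)^{-1}-(1-\Delta)^{-1}$. As in [WY], zero is *regular* if $T_0=U+vR_0(0)v$ is invertible on $L^2$. We use $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\hat u(k)=\mathcal Fu(k)=\int e^{-ix\cdot k}u(x)\,dx$.

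**Theorem.** *Let $n\ge3$ and $|V(x)|\lesssim\langle x\rangle^{-\beta}$ with $\beta>\frac n2+1$. If $n\ge7$, assume also that*
$$\mathcal F(\varrho^{\,b}V)\in L^q,\qquad q=\frac{n-1}{n-4+\sigma},\tag{1}$$
*for some $0<\sigma\le2$ and $b>2/q$, where $\varrho$ is either $\langle x\rangle$ or $1+|x|$. Suppose that $H$ has no positive eigenvalues and that zero is regular. Then $W_\pm$ extend to bounded operators on $L^p(\mathbb R^n)$ for all $1\le p\le\infty$.*

### Previous results

The best previous result I know of is that of Wan and Yao [WY, Theorem 1.2]. They assume the same spectral conditions, together with $n\ge5$ and $\beta>n+5$. For $n=5,6$ they add a weighted $L^2$ condition. For $n\ge7$ they assume (1) with $\sigma$ small and $b>2/q+2\sigma$. Their theorem is therefore a special case of the one above. The extension to $n=3,4$ is suggested, without proof, in [WY, Remark 1.4].

Their proof follows the scheme of Yajima [Y] for $-\Delta+V$ and of Erdoğan and Green [EG1, EG2] for $(-\Delta)^m+V$. The same scheme was later used for fractional powers in [EGG]. It has three separate parts:

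- multilinear estimates for Born terms of arbitrary order;
- a low-energy remainder, treated by kernel expansions that depend on the parity of $n$ and by a case analysis of oscillatory integrals;
- a high-energy remainder, which needs bounds for $\lceil n/2\rceil+1$ derivatives of the perturbed resolvent.

For $-\Delta+V$ on $\mathbb R^3$, Beceanu [B] and Beceanu and Schlag [BS] replaced the summation of the Born series by a Wiener theorem in an algebra of three-variable kernels. See also [BG].

### What is new

We take from [B, BS] the idea of using Wiener's lemma. We take from [Y] the plane-wave representation of the first Born term, and its estimation by the Hausdorff–Young inequality. Two observations make the argument short.

1. The symbol of the free resolvent factors, as in [EG1, WY]. By the parallelogram law, the extra fourth-order factor is an explicit Gaussian average of translations (Lemma 1). No multiplier estimates are needed for it.
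2. The resulting estimate (Lemma 2) has room to spare, so $VR_0$ defines a *compact* map from a function space $X$ into $\mathcal FL^1(\mathbb R^n;X)$. For compact maps, Wiener's lemma needs only injectivity at each frequency (Lemma 4). The spectral assumptions supply exactly this.

Beyond textbook analysis, we use only the classical $L^2$ facts (S1)–(S3) below, on which [WY] also relies.

## 2. Preliminaries

### The $L^2$ theory

Let $Y=\langle x\rangle^{-1}L^2$ and $Y^*=\langle x\rangle L^2$. Since $\beta>\frac n2+1>2$, we have $V\in Y$, and multiplication by $V$ is bounded from $Y^*$ to $Y$. The following facts are standard; see [A] and [H, Chapter XIV].

- **(S1)** The limits $W_\pm$ exist on $L^2$.
- **(S2)** The resolvent $R_0(z)=(H_0-z)^{-1}:Y\to Y^*$ extends norm-continuously from $\operatorname{Im}z>0$ to $z\in(0,\infty)$. We write $R_0(\lambda)$ for the boundary value.
- **(S3)** If $\lambda>0$ is not an eigenvalue of $H$, then $1+VR_0(\lambda)$ is invertible on $Y$.

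By Hardy's inequality, $R_0(0)=(-\Delta)^{-1/2}(1-\Delta)^{-1}(-\Delta)^{-1/2}$ is also bounded from $Y$ to $Y^*$. Suppose that $u\in Y$ and $u=-VR_0(0)u$. Then $\varphi=UvR_0(0)u$ lies in $L^2$ and satisfies $v\varphi=-u$. Hence $T_0\varphi=0$, and regularity gives $u=0$.

Put $P(\xi)=|\xi|^4+|\xi|^2$, $e_\xi(x)=e^{ix\cdot\xi}$ and
$$G(\xi)=e_{-\xi}\,R_0(P(\xi))\,e_\xi:Y\to Y^*.$$
By (S3) and the preceding paragraph,
$$1+VG(\xi)\ \text{ is injective on $Y$ for every }\xi\in\mathbb R^n,\tag{2}$$
and it is invertible for $\xi\ne0$.

Let $\hat f\in C_c^\infty(\mathbb R^n\setminus\{0\})$. Duhamel's formula and Abel summation give
$$\begin{aligned}f-W_-f&=\lim_{\varepsilon\downarrow0}\,i\int_0^\infty e^{-\varepsilon t}e^{-itH}Ve^{itH_0}f\,dt\\&=\lim_{\varepsilon\downarrow0}\,(2\pi)^{-n}\int(H-P(\xi)-i\varepsilon)^{-1}(Ve_\xi)\,\hat f(\xi)\,d\xi.\end{aligned}$$
Since $(H-z)^{-1}=R_0(z)(1+VR_0(z))^{-1}$, the integrand converges uniformly in $Y^*$, by (S2) and (S3). Thus
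$$W_-f=f-(2\pi)^{-n}\int e_\xi\,G(\xi)Q(\xi)\,\hat f(\xi)\,d\xi,\qquad Q(\xi)=(1+VG(\xi))^{-1}V\in Y.\tag{3}$$

We will show that the integral in (3) defines an $L^p$-bounded operator when $Q(\xi)$ is replaced by a fixed function. We will then show that $Q(\xi)-V$ is an absolutely convergent superposition of fixed functions multiplied by characters $e^{-i\xi\cdot\eta}$. These characters merely translate $f$.

### The space $X$

Fix $\chi\in C_c^\infty(\mathbb R^n)$ with $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. Let $\phi_0=\chi$ and $\phi_j(x)=\chi(2^{-j}x)-\chi(2^{1-j}x)$ for $j\ge1$. Write $u_j=\phi_ju$, and let $\hat u_j$ denote its Fourier transform.

If $3\le n\le6$, set $q=2$, $\sigma=(7-n)/2$ and $b=\beta-n/2$. Then, in every dimension,
$$1<q\le2,\qquad 0<\sigma\le2,\qquad \frac{n-1}q=n-4+\sigma,\qquad b>\frac2q,\qquad \|\hat V_j\|_q\lesssim2^{-jb}.\tag{4}$$

For $n\le6$ the last bound follows from Plancherel's theorem. For $n\ge7$ it follows from (1) and Young's inequality, because $\|\mathcal F(\phi_j\varrho^{-b})\|_1\lesssim2^{-jb}$ by rescaling. (For $\varrho=1+|x|$ and $j=0$, split $\chi\cdot(\varrho^{-b}-1)$ into dyadic pieces at $|x|\sim2^{-m}$. Their Fourier transforms have $L^1$ norms $O(2^{-m})$.)

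Choose $a$ with $1/q<a<b-1/q$. Let $X$ be the Banach space with norm
$$\|u\|_X=\sum_{j\ge0}2^{ja}\|\hat u_j\|_q.$$
Then $V\in X$, and $X\subset L^{q'}$ by the Hausdorff–Young inequality. If $w$ is supported in $|x|\le2^{j+1}$, Young's inequality gives
$$\|w\|_X\lesssim2^{ja}\|\hat w\|_q,\qquad\|\partial^\alpha\hat w\|_q\lesssim_\alpha2^{j|\alpha|}\|\hat w\|_q.\tag{5}$$
By truncation and mollification, $C_c^\infty$ is dense in both $X$ and $X\cap Y$.

Finally, let
$$\mathcal A=\{\hat g:\ g\in L^1(\mathbb R^n;X)\},\qquad\|\hat g\|_{\mathcal A}=\int\|g(\eta)\|_X\,d\eta.$$
This is a Banach space of $X$-valued functions of $\xi$, and $\|F(\xi)\|_X\le\|F\|_{\mathcal A}$. Multiplication by $\hat\psi$, for a scalar function $\psi\in L^1$, acts on $\mathcal A$ with norm at most $\|\psi\|_1$.

## 3. The free resolvent

For $u\in C_c^\infty$, $\tau>0$ and $\omega\in S^{n-1}$, define
$$Lu(r)=L_{\tau,\omega}u(r)=\frac{i}{(2\pi)^n}\int_0^\infty e^{-isr}s^{n-2}e^{-\tau s^2}\hat u(s\omega)\,ds,\qquad r\in\mathbb R.$$
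Let $\nu$ be the finite measure on $(0,\infty)\times\mathbb R^n\times S^{n-1}$ given by
$$d\nu=2e^{-2\tau}(4\pi\tau)^{-n/2}e^{-|y|^2/4\tau}\,d\tau\,dy\,d\omega.$$

**Lemma 1.** *For $u\in C_c^\infty$ and $\xi\in\mathbb R^n$,*
$$G(\xi)u(x)=\int\!\!\int_0^\infty e^{-2i\xi\cdot(y+t\omega)}\,Lu\big(t+\omega\cdot(y-x)\big)\,dt\,d\nu.\tag{6}$$

*Proof.* Let $z=|\xi|^2+i\varepsilon$. Then $G(\xi)u$ is the limit as $\varepsilon\downarrow0$ of
$$(2\pi)^{-n}\int\frac{e^{ix\cdot k}\,\hat u(k)}{P(\xi+k)-z^2-z}\,dk.\tag{7}$$
This holds in $Y^*$ by (S2) if $\xi\ne0$, and pointwise by dominated convergence if $\xi=0$.

Write $k=s\omega$ and $\zeta=2\xi+k$. By the parallelogram law, the denominator equals
$$(|\xi+k|^2-z)(|\xi+k|^2+z+1)=\tfrac12\,(s\,\omega\cdot\zeta-i\varepsilon)(2+2i\varepsilon+s^2+|\zeta|^2).$$
The reciprocals of the two factors are
$$\frac1{s\,\omega\cdot\zeta-i\varepsilon}=\frac is\int_0^\infty e^{-it\omega\cdot\zeta-\varepsilon t/s}\,dt,$$
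$$\frac2{2+2i\varepsilon+s^2+|\zeta|^2}=\int_0^\infty\!\!\int_{\mathbb R^n}2e^{-\tau(2+2i\varepsilon+s^2)}\,\frac{e^{-|y|^2/4\tau}}{(4\pi\tau)^{n/2}}\,e^{-iy\cdot\zeta}\,dy\,d\tau.$$
Insert these into (7) and use polar coordinates. The result is the right side of (6), with an extra factor $e^{-2i\varepsilon\tau}e^{-\varepsilon t/s}$ in the integral defining $Lu$.

It remains to let $\varepsilon\downarrow0$. The function $\gamma(s)=s^{n-2}e^{-\tau s^2-\varepsilon t/s}\hat u(s\omega)$ satisfies
$$|\gamma^{(m)}(s)|\le C_u\,s^{1-m}\langle s\rangle^{-3},\qquad m=0,1,2,$$
uniformly in $\tau,\varepsilon,t,\omega$. Integrating by parts once on $(0,\infty)$ and once more on $(1/|r|,\infty)$ gives the uniform bound $\int_0^\infty e^{-isr}\gamma(s)\,ds=O(\langle r\rangle^{-3/2})$. Since $\nu$ is finite, dominated convergence applies. ∎

Now put $\delta=\sigma/2$ and
$$N(u)=\sum_{l\ge0}2^{l/q}\big(\|w_l\|_q+2^{-l}\|\nabla w_l\|_q\big),\qquad w_l(k)=\langle k\rangle^{-\delta}\hat u_l(k).$$
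By (5), $N(u)\lesssim\|u\|_X$. The next lemma is the main estimate of the paper.

**Lemma 2.** *For $u\in C_c^\infty$,*
$$\int\!\!\int_{\mathbb R}\Big(|Lu(r)|+\big\|V(x)\,Lu(r-\omega\cdot x)\big\|_X\Big)\,dr\,d\nu\lesssim N(u).$$

*Proof.* Let $E=\mathbb C$ or $E=L^q(\mathbb R^n)$, and let $F:\mathbb R\to E$. Since $q\le2$, the Minkowski and Hausdorff–Young inequalities give $\|\hat F\|_{L^{q'}(E)}\lesssim\|F\|_{L^q(E)}$. Apply this to $F$ and $F'$, and use Hölder's inequality with the weight $1+|r|/M$. For every $M>0$ we obtain
$$\int_{\mathbb R}\|\hat F(r)\|_E\,dr\lesssim M^{1/q}\big(\|F\|_{L^q(E)}+M^{-1}\|F'\|_{L^q(E)}\big).\tag{8}$$

Fix $l,\tau,\omega$. Up to a constant, $Lu_l$ is the Fourier transform of
$$h(s)=\mathbf 1_{s>0}\,m(s)\,w_l(s\omega),\qquad m(s)=s^{n-2}\langle s\rangle^\delta e^{-\tau s^2}.$$
Here $h\in W^{1,q}(\mathbb R)$, since $m(0)=0$. Likewise, the Fourier transform in $x$ of $V_j(x)Lu_l(r-\omega\cdot x)$ is a constant multiple of $\hat F(r)$, where
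$$F(s)=h(s)\,\hat V_j(\,\cdot-s\omega)\in E=L^q(\mathbb R^n).$$
By (4) and (5),
$$\|F\|_{L^q(E)}\lesssim2^{-jb}\|h\|_q,\qquad\|F'\|_{L^q(E)}\lesssim2^{-jb}\big(\|h'\|_q+2^j\|h\|_q\big).$$

Apply (8) to $h$ with $M=2^l$, and to $F$ with $M=2^{j+l}$. By (5), passing to the norm of $X$ costs a factor $2^{ja}$. Since $\sum_j2^{j(a+1/q-b)}<\infty$, we get
$$\int_{\mathbb R}\Big(|Lu_l(r)|+\big\|V(x)Lu_l(r-\omega\cdot x)\big\|_X\Big)dr\lesssim2^{l/q}\big(\|h\|_q+2^{-l}\|h'\|_q\big).\tag{9}$$

By (4), $n-2=\frac{n-1}q+2-2\delta$, and $2-2\delta\ge0$. Therefore
$$|m(s)|+s|m'(s)|\lesssim s^{(n-1)/q}\langle s\rangle^{2-\delta}e^{-\tau s^2/2}\lesssim(1+\tau^{-1+\delta/2})\,s^{(n-1)/q}.$$
The $q$-th power of $s^{(n-1)/q}$ is the Jacobian of polar coordinates. Hölder's inequality on the sphere thus gives
$$\int_{S^{n-1}}\big(\|h\|_q+2^{-l}\|h'\|_q\big)d\omega\lesssim(1+\tau^{-1+\delta/2})\Big(\|w_l\|_q+2^{-l}\|\nabla w_l\|_q+2^{-l}\big\||k|^{-1}w_l\big\|_q\Big).$$
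Since $q<n$, Hardy's inequality gives $\||k|^{-1}w_l\|_q\lesssim\|\nabla w_l\|_q$. The Gaussian in $y$ has integral one, and $e^{-2\tau}(1+\tau^{-1+\delta/2})$ is integrable. Integrating (9) against $\nu$ and summing over $l$ proves the lemma. ∎

**Proposition 3.** *The operators $G(\xi)$ extend from $X\cap Y$ to $X$, with the following properties.*

(a) *The function $G(\xi)u(x)$ is continuous in $(x,\xi)$ and bounded by $C\|u\|_X$.*

(b) *For Schwartz $f$ and $1\le p\le\infty$, the function*
$$\Omega_uf(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}\,G(\xi)u(x)\,\hat f(\xi)\,d\xi$$
*satisfies $\|\Omega_uf\|_p\le C\|u\|_X\|f\|_p$.*

(c) *The map $u\mapsto VG(\cdot)u$ is compact from $X$ to $\mathcal A$.*

*Proof.* (a) For $u\in C_c^\infty$, substitute $r=t+\omega\cdot(y-x)$ in (6), and use Lemma 2 and dominated convergence. Then extend to $X$ by density. The extension agrees with the original operator on $X\cap Y$, because $C_c^\infty$ is dense there too.

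(b) For $u\in C_c^\infty$, formula (6) gives
$$\Omega_uf(x)=\int\!\!\int_0^\infty Lu\big(t+\omega\cdot(y-x)\big)\,f(x-2y-2t\omega)\,dt\,d\nu.$$
Let $S_\omega x=x-2(\omega\cdot x)\omega$. The same substitution yields
$$|\Omega_uf(x)|\le\int\!\!\int_{\mathbb R}|Lu(r)|\,\big|f\big(S_\omega x-2y+2(\omega\cdot y-r)\omega\big)\big|\,dr\,d\nu.$$
Since $S_\omega$ is a reflection, Minkowski's inequality and Lemma 2 give the bound. It extends to $u\in X$ by (a) and Fatou's lemma.

(c) Let $u\in C_c^\infty$ and multiply (6) by $V(x)$. By Lemma 2, the result is an absolutely convergent $X$-valued integral. Replace the variable $y$ by $\eta=2(y+t\omega)$ and integrate out $\tau,\omega,t$. This writes $VG(\xi)u$ as $\int e^{-i\xi\cdot\eta}g(\eta)\,d\eta$, and shows that
$$\|VG(\cdot)u\|_{\mathcal A}\lesssim N(u).$$
By density and (a), the same holds for all $u\in X$.

It remains to show that every bounded sequence in $X$ has a subsequence that is Cauchy for $N$. The terms of $N$ with $l>l_0$ contribute $O(2^{-l_0(a-1/q)})$, uniformly along the sequence. For fixed $l$, the functions $\hat u_l$ are bounded in $W^{2,q}$ by (5). Multiplication by $\langle k\rangle^{-\delta}$ is compact from $W^{2,q}$ to $W^{1,q}$, by Rellich's theorem. A diagonal argument finishes the proof. ∎

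## 4. Wiener's lemma for compact maps

The next lemma holds for any Banach space $X$. Its proof is Wiener's local inversion argument; compare [BP, BG].

**Lemma 4.** *Let $K(\xi)$, $\xi\in\mathbb R^n$, be linear operators on $X$ such that $u\mapsto K(\cdot)u$ is compact from $X$ to $\mathcal A$. Suppose that every $1+K(\xi)$ is injective. Then every $1+K(\xi)$ is invertible, and $(1+K)^{-1}F\in\mathcal A$ for all $F\in\mathcal A$.*

*Proof.* Each $K(\xi)$ is compact, so invertibility follows from the Fredholm alternative.

For an operator-valued function $B(\xi)$, put
$$[B]=\sup_{\|u\|_X\le1}\|B(\cdot)u\|_{\mathcal A}.$$
Then $\|B(\xi)\|\le[B]$ and $\|BF\|_{\mathcal A}\le[B]\,\|F\|_{\mathcal A}$. To see the second bound, let $F=\hat g$, where $g=\sum_i\mathbf 1_{E_i}x_i$ is a simple function with $x_i\in X$ and disjoint sets $E_i$. Then $BF=\sum_i\widehat{\mathbf 1_{E_i}}\,B(\cdot)x_i$ has norm at most $[B]\sum_i|E_i|\|x_i\|_X$. The general case follows by density. In particular, if $[B]<1$, the Neumann series shows that $(1+B)^{-1}$ maps $\mathcal A$ into itself.

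Fix $\xi_0\in\mathbb R^n$ and consider the maps
$$F\mapsto(1-\chi(\varepsilon\xi))F(\xi),\qquad F\mapsto\chi\Big(\frac{\xi-\xi_0}\varepsilon\Big)\big(F(\xi)-F(\xi_0)\big).$$
They are uniformly bounded on $\mathcal A$, and they tend strongly to zero as $\varepsilon\downarrow0$. For the first map, this is the convergence of an approximate identity in $L^1(\mathbb R^n;X)$. For the second, we may translate so that $\xi_0=0$. The image of $F=\hat g$ then has norm at most
$$\int\|\check\chi(\cdot-\varepsilon\eta)-\check\chi\|_1\,\|g(\eta)\|_X\,d\eta\longrightarrow0,$$
where $\check\chi=\mathcal F^{-1}\chi$.

The convergence is therefore uniform on the precompact set $\{K(\cdot)u:\|u\|_X\le1\}$. Put $A_0=1+K(\xi_0)$. For small $\varepsilon$, the functions
$$B_\infty(\xi)=(1-\chi(\varepsilon\xi))K(\xi),\qquad B_0(\xi)=\chi\Big(\frac{\xi-\xi_0}\varepsilon\Big)A_0^{-1}\big(K(\xi)-K(\xi_0)\big)$$
thus satisfy $[B_\infty]<1$ and $[B_0]<1$.

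Now $(1+K)^{-1}F$ equals $(1+B_\infty)^{-1}F$ for large $|\xi|$, and it equals $(1+B_0)^{-1}A_0^{-1}F$ near $\xi_0$. So it agrees with an element of $\mathcal A$ near every point of $\mathbb R^n\cup\{\infty\}$. Take a finite smooth partition of unity subordinate to these neighbourhoods, with each member in $C_c^\infty$ or in $1+C_c^\infty$. Multiplication by such functions preserves $\mathcal A$, so $(1+K)^{-1}F\in\mathcal A$. ∎

## 5. Proof of the Theorem

Let $K(\xi)=VG(\xi)$, acting on $X$. Since $V\in Y$, Proposition 3(a) shows that $K(\xi)$ maps $X$ into $Y$. Any $u\in X$ with $u=-K(\xi)u$ therefore lies in $Y$, and so vanishes by (2).

By Proposition 3(c), Lemma 4 applies. Taking $F=-K(\cdot)V$, we obtain $g\in L^1(\mathbb R^n;X)$ such that
$$(1+K(\xi))^{-1}V=V-(1+K(\xi))^{-1}K(\xi)V=V+\int e^{-i\xi\cdot\eta}g(\eta)\,d\eta.$$
The left side solves $u=V-K(\xi)u$, so it lies in $Y$. By (2), for $\xi\neq0$ it is the function $Q(\xi)$ of (3). Substituting into (3), and using Proposition 3(a) to justify Fubini's theorem, we get
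$$W_-f=f-\Omega_Vf-\int_{\mathbb R^n}\Omega_{g(\eta)}\big[f(\cdot-\eta)\big]\,d\eta\tag{10}$$
whenever $\hat f\in C_c^\infty(\mathbb R^n\setminus\{0\})$.

For every Schwartz $f$ and every $1\le p\le\infty$, Proposition 3(b) bounds the $L^p$ norm of the right side of (10) by
$$\big(1+C\|V\|_X+C\|g\|_{L^1(X)}\big)\|f\|_p.$$
The case $p=2$ and density show that (10) holds for all Schwartz $f$. Since $W_+f=\overline{W_-\bar f}$, we conclude that
$$\|W_\pm f\|_p\lesssim\|f\|_p,\qquad f\in\mathcal S(\mathbb R^n),\quad1\le p\le\infty.$$

For $p<\infty$, density gives the bounded extension to $L^p$. For $p=\infty$, the estimate shows by duality that $W_\pm^*$ extends boundedly to $L^1$. The adjoint of that extension is a bounded operator on $L^\infty$ that agrees with $W_\pm$ on $L^2\cap L^\infty$. ∎
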